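\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{MainTheorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\Irr}{{\mathrm{Irr}}}
\newcommand{\Aut}{{\mathrm{Aut}}}
\newcommand{\Out}{{\mathrm{Out}}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\AGL}{{\mathrm{AGL}}}
\newcommand{\GaL}{{\Gamma\mathrm{L}}}
\newcommand{\Alt}{{\mathrm{Alt}}}
\newcommand{\rk}{{\mathrm{rk}}}
\newcommand{\av}{{\mathrm{av}}}
\newcommand{\acd}{\mathsf{acd}}
\newcommand{\bC}{{\mathbf C}}
\newcommand{\bO}{{\mathbf O}}
\newcommand{\bN}{{\mathbf N}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\Al}{\mathsf{A}}
\newcommand{\Sy}{\mathsf{S}}

\begin{document}

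\title[Average character degree and non-normal Sylow subgroups]
{The average character degree and the distance from a normal Sylow subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\acd_p(G)$ be the average degree of the irreducible characters of a finite group $G$ whose degree is $1$ or a multiple of the prime $p$. Hung and Tiep found the optimal constant $b_p<2$ such that $\acd_p(G)<b_p$ forces a Sylow $p$-subgroup $P$ to be normal. We extend their theorem to all values of $\acd_p(G)$: if $k$ factors of a normal series of $G$ have non-normal Sylow $p$-subgroups, then $\acd_p(G)\geq b_p^k$. This is optimal for all $p$ and $k$. We also show that the rank of $P/\bO_p(G)$ is at most an absolute constant times $\log\acd_p(G)$, and we find the optimal bound on this rank when $p\geq11$ and $\acd_p(G)<(p+1)/2$.
\end{abstract}

\maketitle

\section{Introduction}

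By the It\^o--Michler theorem \cite{Ito,Michler}, the finite groups with no irreducible character of degree divisible by a prime $p$ are those with an abelian normal Sylow $p$-subgroup. Hung and Tiep \cite{HT1,HT2} made the normality assertion quantitative, using a variant of the average character degree of Isaacs, Loukaki and Moret\'o \cite{ILM}. They considered
\[
\Irr_p(G):=\{\chi\in\Irr(G)\mid \chi(1)=1\text{ or }p\mid\chi(1)\},\qquad
\acd_p(G):=\frac{\sum_{\chi\in\Irr_p(G)}\chi(1)}{|\Irr_p(G)|}.
\]
Call a group \emph{$p$-closed} if it has a normal Sylow $p$-subgroup. Let $\ell=\ell(p)$ be the least positive integer for which $\ell p+1$ is a prime power, and put
\[
b_p:=\frac{2\ell p}{\ell p+1}.
\]
The main theorem of \cite{HT2} says that $\acd_p(G)\geq b_p$ whenever $G$ is not $p$-closed. Later work has varied the set of characters involved; see \cite{EA} for a relative average and \cite{DTZ} for recent refinements of the It\^o--Michler theorem. Here we keep the invariant and ask what its larger values say about $G$. The theorem of Hung and Tiep is the case $k=1$ of our first result.

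\begin{MainTheorem}\label{main1}
Let $p$ be a prime and let $1=N_0\leq N_1\leq\cdots\leq N_t=G$ be normal subgroups of a finite group $G$. If at least $k$ of the factors $N_i/N_{i-1}$ are not $p$-closed, then
\[
\acd_p(G)\geq b_p^{\,k}.
\]
\end{MainTheorem}

Equality occurs for every $p$ and $k$. Indeed, $F=\AGL_1(\ell p+1)$ has $\ell p$ linear characters and one further irreducible character, of degree $\ell p$. Hence $\Irr_p(F^k)=\Irr(F^k)$ and $\acd_p(F^k)=b_p^k$.

A second measure of non-normality is the group $P/\bO_p(G)$, where $P$ is a Sylow $p$-subgroup of $G$. Its order is not bounded in terms of $\acd_p(G)$, because $\acd_p(\AGL_1(q))<2$ for every prime power $q$. Its rank turns out to be bounded. The \emph{rank} of a $p$-group is the least $r$ such that every subgroup can be generated by $r$ elements. We write $d(G)$ for the rank of $P/\bO_p(G)$. As $d(F^k)=k$, the strongest possible bound is
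\begin{equation}\label{goal}
\acd_p(G)\geq b_p^{\,d(G)}.
\end{equation}
We prove this in the range in which \cite[Theorem 2]{HT2} gives $p$-solvability, provided that $p\geq11$. In that range we also obtain a counterpart of the commutativity assertion in the It\^o--Michler theorem.

\begin{MainTheorem}\label{main2}
Let $p\geq11$ be a prime and let $G$ be a finite group with $\acd_p(G)<(p+1)/2$. Then the Sylow $p$-subgroups of $G/\bO_p(G)$ are abelian, and $\acd_p(G)\geq b_p^{\,d(G)}$.
\end{MainTheorem}

In particular, \eqref{goal} holds whenever $p\geq\max\{11,2^{d(G)+1}\}$. With no hypothesis at all, it holds up to a constant factor in the exponent.

\begin{MainTheorem}\label{main3}
There is an absolute constant $\varepsilon>0$ such that $\acd_p(G)\geq 2^{\varepsilon d(G)}$ for every prime $p$ and every finite group $G$.
\end{MainTheorem}

We have not been able to prove \eqref{goal} in full generality.

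The proofs in \cite{HT2} discard characters of degree divisible by $p$, which cannot raise the average as long as $\acd_p(G)\leq p$. This device is not available for larger values. We instead prove stronger statements, about projective characters, which pass through Clifford theory with no character discarded. Our treatment of an abelian minimal normal subgroup develops the orbit count in \cite[Lemma 4.1]{HT2}, and for a non-abelian one we use the extendibility theorems of that paper. All three results depend on the classification of finite simple groups.

\section{Preliminaries}

Groups are finite, logarithms are to base $2$, and $k(G)$ is the class number of $G$. For a cocycle $\alpha\in Z^2(G,\mathbb C^\times)$, let $\Irr(G,\alpha)$ be the set of irreducible characters of the twisted group algebra $\mathbb C_\alpha G$. Restrictions of $\alpha$ are again written $\alpha$, and we freely replace $\alpha$ by a cohomologous cocycle. For $\cY\subseteq\Irr(G,\alpha)$, put
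\[
T(\cY):=\sum_{\chi\in\cY}\chi(1),\qquad \av(\cY):=T(\cY)/|\cY|,
\]
and write $T(G,\alpha)$ for $T(\Irr(G,\alpha))$. Lower bounds on $\av(\cY)$ are regarded as true when $\cY$ is empty. For $A,B>0$,
\begin{equation}\label{surplus}
\av(\cY)\geq A\quad\Longrightarrow\quad\sum_{\chi\in\cY}(\chi(1)-B)\geq\Big(1-\frac BA\Big)T(\cY).
\end{equation}

Call $\cX\subseteq\Irr(G,\alpha)$ \emph{admissible} if it is non-empty and contains every member of $\Irr(G,\alpha)$ of degree divisible by $p$. Define
\[
\mu(G):=\min_\alpha\av(\Irr(G,\alpha)),\qquad
\mu_p(G):=\min_{\alpha}\ \min_{\cX\text{ admissible}}\av(\cX).
\]
Then $\acd_p(G)\geq\mu_p(G)\geq1$. We will prove Theorems \ref{main1} and \ref{main3} for $\mu_p(G)$.

\begin{lemma}\label{count}
Let $K\leq G$ have index $n$.
\begin{enumerate}[\rm(i)]
\item The members of $\Irr(G,\alpha)$ lying over members of $\cY\subseteq\Irr(K,\alpha)$ have total degree at least $T(\cY)$.
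\item $T(K,\alpha)\leq T(G,\alpha)\leq nT(K,\alpha)$ and $|\Irr(G,\alpha)|\leq n|\Irr(K,\alpha)|$.
\item $T(G,\alpha)\geq|G|^{1/2}$ and $|\Irr(G,\alpha)|\leq k(G)$.
\item $k(K)\leq nk(G)$, and $k(G)\leq k(K)k(G/K)$ if $K\unlhd G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every member of $\cY$ occurs in the restriction of a character lying over it, which gives (i). Every $\chi\in\Irr(G,\alpha)$ occurs in $\psi^G$ for some $\psi\in\Irr(K,\alpha)$ with $\psi(1)\leq\chi(1)$, and (ii) follows. Part (iii) holds because the squares of the degrees add up to $|G|$ and $|\Irr(G,\alpha)|$ is the number of $\alpha$-regular classes. Part (iv) is due to Gallagher \cite{Ga}.
\end{proof}

If $N\unlhd G$, then $G$ permutes $\Irr(N,\alpha)$. The \emph{fibre} $\cF_\theta$ of $\theta\in\Irr(N,\alpha)$ is the set of members of $\Irr(G,\alpha)$ lying over $\theta$. The fibres partition $\Irr(G,\alpha)$ and correspond to the $G$-orbits on $\Irr(N,\alpha)$.

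\begin{lemma}\label{clifford}
Let $N\unlhd G$ and let $\theta\in\Irr(N,\alpha)$ have stabilizer $I$.
\begin{enumerate}[\rm(i)]
\item For some cocycle $\alpha_\theta$ there is a bijection $\Irr(I/N,\alpha_\theta)\to\cF_\theta$ that multiplies degrees by $[G:I]\theta(1)$. Hence $\av(\cF_\theta)\geq[G:I]\theta(1)\mu(I/N)$, and for admissible $\cX$,
\[
\av(\cX\cap\cF_\theta)\geq[G:I]\theta(1)\mu_p(I/N).
\]
\item If $\theta(1)=1$ and $I=G$, then $\alpha$ is cohomologous to a cocycle inflated from $G/N$.
\item Suppose that $\alpha$ is inflated from $G/N$, so that $\Irr(N,\alpha)=\Irr(N)$, and put $\tau:=T(G/N,\alpha)$. If $\theta$ extends to $I$, then
\[
\theta(1)\tau\leq T(\cF_\theta)\leq[G:I]\theta(1)\tau.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The bijection in (i) is Clifford theory, applied to a central extension of $G$; see \cite[Chapter 11]{Is}. The preimage of $\cX\cap\cF_\theta$ is empty or admissible. For (ii), scale the standard basis $\{u_g\}$ of $\mathbb C_\alpha G$ so that $\theta(u_x)=1$ and $u_{xt}=u_xu_t$ for $x\in N$ and $t$ in a transversal. In (iii) we may take $\alpha_\theta=\alpha$, so $T(\cF_\theta)=[G:I]\theta(1)T(I/N,\alpha)$, and Lemma \ref{count}(ii) applies.
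\end{proof}

\begin{lemma}\label{abelian}
\begin{enumerate}[\rm(i)]
\item Let $V$ be an abelian minimal normal $p'$-subgroup of $G$, and let $Q$ be a $p$-subgroup with $VQ\unlhd G$ and $[V,Q]\neq1$. Then $\bN_G(Q)$ is a complement to $V$. Every non-principal $\lambda\in\Irr(V)$ is moved by $Q$, lies in a $G$-orbit of size divisible by $p$, and extends to its stabilizer.
\item If all minimal normal subgroups of $G$ are abelian and complemented, then the socle of $G$ is self-centralizing.
\item A $p$-group acting faithfully on an elementary abelian $p'$-group $V$ has order at most $|V|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), $\bC_V(Q)$ is normal in $G$ and so is trivial. The claims follow from the Frattini argument and coprime action. In (ii), $\Phi(G)=1$, so the socle $A$ has a complement $H$ by Gasch\"utz's theorem. Then $\bC_H(A)$ is normal in $G$ and meets $A$ trivially, so it is trivial. For (iii), see \cite[Theorem 3.3]{MW}.
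\end{proof}

\begin{theorem}[{\cite[Theorems 3.1 and 3.2]{HT2}}]\label{HT}
Every non-abelian simple group $S$ has a non-principal $\theta\in\Irr(S)$ that extends to $I_{\Aut(S)}(\theta)$, such that $p\mid\theta(1)$ if $p$ divides $|S|$, and $p\nmid|I_{\Aut(S)}(\theta)|$ otherwise.
\end{theorem}

\section{Factors with non-normal Sylow $p$-subgroups}

Write $b:=b_p$. Since $b_2=4/3$, $b_3=3/2$ and $b<2$, we have
\begin{equation}\label{bfacts}
b^2<p,\qquad b\leq\frac{3p}{p+2},\qquad 2-b=\frac b{\ell p}.
\end{equation}
A \emph{normal series} is a chain from $1$ to $G$ of normal subgroups of $G$. Let $s(G)$ be the largest number of non-$p$-closed factors in such a series. Given a normal series $(N_i)$, we say that a subgroup $K$ \emph{loses} the $i$th factor if $N_i/N_{i-1}$ is not $p$-closed but $(K\cap N_i)/(K\cap N_{i-1})$ is.

\begin{lemma}\label{lose}
Put $n_i:=[N_i:(K\cap N_i)N_{i-1}]$. Then $[G:K]=\prod_in_i$, and $n_i\geq p$ if $K$ loses the $i$th factor.
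\end{lemma}

\begin{proof}
The product formula is clear. The core of a subgroup of index less than $p$ has $p'$-index. So a group with a $p$-closed subgroup of index less than $p$ is itself $p$-closed.
\end{proof}

The following theorem contains Theorem \ref{main1}.

\begin{theorem}\label{series}
For every group $G$ we have $\mu_p(G)\geq b^{s(G)}$.
\end{theorem}

\begin{proof}
Let $G$ be a counterexample of least order and put $k:=s(G)$. Fix a normal series $(N_i)$ with $k$ non-$p$-closed factors and an admissible $\cX\subseteq\Irr(G,\alpha)$ with $\av(\cX)<b^k$. Put $\sigma(\cY):=\sum_{\chi\in\cY}(\chi(1)-b^k)$, so that $\sigma(\cX)<0$.

\smallskip
(i) Let $V$ be any minimal normal subgroup of $G$. Let $j=j(V)$ be least with $V\leq N_j$ and put $L:=N_{j-1}$, so that $L\cap V=[L,V]=1$. The series $(N_iV/V)$ of $G/V$ has the same factors as $(N_i)$, except that the $j$th becomes $N_j/LV$. Let $k'\in\{k-1,k\}$ be its number of non-$p$-closed factors.

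Let $\theta\in\Irr(V,\alpha)$ have stabilizer $I$, and suppose that $I/V$ loses $u$ factors of this series. By Lemmas \ref{clifford} and \ref{lose} and the minimality of $G$,
\begin{equation}\label{fibre}
\av(\cX\cap\cF_\theta)\geq[G:I]\,\theta(1)\,b^{k'-u},\qquad [G:I]\geq p^u.
\end{equation}
If $k'=k$, this gives $\av(\cX)\geq b^k$. So $k'=k-1$, that is, $N_j/LV$ is $p$-closed and $N_j/L$ is not. In particular, $V$ is not a $p$-group. Let $Q$ be a Sylow $p$-subgroup of $N_j$. Then $LVQ\unlhd G$, and $[V,Q]\neq1$ if $V$ is a $p'$-group.

If $[G:I]\theta(1)>1$, then $[G:I]\theta(1)\geq b^{u+1}$, because $b<2$ and $b^2<p$. Hence $\sigma(\cX\cap\cF_\theta)\geq0$ for such $\theta$. It follows that some $\theta$ is linear and invariant, and we may assume that $\alpha$ is inflated from $G/V$. As $V$ is not central, $1_V$ is its only invariant linear character. Put $\tau:=T(G/V,\alpha)$. By \eqref{surplus} and \eqref{fibre}, the fibre of $1_V$ contributes at least $(1-b)\tau$ to $\sigma(\cX)$. Therefore
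\begin{equation}\label{rest}
\text{the other fibres contribute non-negative amounts, with sum less than $(b-1)\tau$.}
\end{equation}

\smallskip
(ii) Suppose that $V=S_1\times\cdots\times S_m$, with the $S_i$ non-abelian simple. If $V$ is a $p'$-group, number the factors so that $Q$ does not centralize $S_1$. Take $\theta_1\in\Irr(S_1)$ as in Theorem \ref{HT} and put $\theta:=\theta_1\times1\times\cdots\times1$. Its stabilizer $I$ normalizes $S_1$ and maps to $I_{\Aut(S_1)}(\theta_1)$, so $\theta$ extends to $I$.

If $p$ divides $|V|$, then $p\mid\theta(1)$. Otherwise $Q$ either moves $S_1$ or induces a non-trivial $p$-group of automorphisms on it. In both cases $Q$ moves $\theta$, and so $p\mid[G:I]$, since $LV\leq I$ and $LVQ\unlhd G$. Thus $\cF_\theta\subseteq\cX$. As $\theta(1)\geq3$, we have $T(\cF_\theta)\geq3\tau$ and $\av(\cF_\theta)\geq3b^{k-1}$. Then $\sigma(\cF_\theta)\geq(3-b)\tau>(b-1)\tau$, contrary to \eqref{rest}.

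\smallskip
(iii) So $V$ is an abelian $p'$-group. By Lemma \ref{abelian}(i), applied to $G/L$, it is complemented in $G$, and $Q$ moves every non-principal $\lambda\in\Irr(V)$. Let such a $\lambda$ have stabilizer $I$, and put $n:=[G:I]$. Since $LV\leq I$, the $u$ factors lost by $I/V$ all come after the $j$th. Also $p$ divides $[N_j:N_j\cap I]$. Hence $\cF_\lambda\subseteq\cX$ and $n\geq p^{u+1}$. As $T(\cF_\lambda)\geq\tau$, we obtain
\[
\sigma(\cF_\lambda)\geq\Big(1-\frac{b^{u+1}}n\Big)\tau\geq\Big(1-\frac bp\Big)\tau.
\]
Now $2(1-b/p)\geq b-1$ by \eqref{bfacts}. So \eqref{rest} shows that there is only one non-principal orbit, whence $n=|V|-1$. It also shows that $b^{u+1}/n>2-b$, that is,
\begin{equation}\label{small}
n<\ell p\,b^u.
\end{equation}

Let $q>1$ be the least power of the characteristic of $V$ with $q\equiv1\pmod p$. Then $q>\ell p$, and $|V|=q^e$ for some $e\geq1$. So $n\geq\ell p$, and \eqref{small} forces $u\geq1$. Moreover $b^u\leq p^{u/2}\leq(n/p)^{1/2}$, so \eqref{small} gives $q>(np)^{1/2}$, and therefore $e=1$.

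The image of $Q$ in $G/\bC_G(V)$ is a non-trivial normal $p$-subgroup. Its centre acts irreducibly on $V$, because a non-trivial irreducible module for it in this characteristic has order at least $q$. Thus $G/\bC_G(V)\leq\GaL_1(q)$. The order of $\Aut(\FF_q)$ divides $p-1$, so $G/\bC_G(V)$ is $p$-closed.

\smallskip
(iv) We have shown that every minimal normal subgroup $V$ is abelian and complemented, that $G/\bC_G(V)$ is $p$-closed, and (as $u\geq1$) that some non-$p$-closed factor comes after the $j(V)$th. Let $A$ be the socle of $G$. Then $G/A$ is $p$-closed by Lemma \ref{abelian}(ii). But if $N_i/N_{i-1}$ is the last non-$p$-closed factor, then $A\leq N_{i-1}$, so this factor is a section of $G/A$. This contradiction completes the proof.
\end{proof}

\section{Abelian Sylow $p$-subgroups}

We prepare for Theorem \ref{main2} with two lemmas.

\begin{lemma}\label{porbits}
Let $p\geq11$ and let $N$ be a group with a normal Sylow $p$-subgroup $P$. Suppose that $N$ acts on an elementary abelian $p'$-group $U$ and that $P'$ acts non-trivially. Then $N$ has at least $p$ orbits on $U\smallsetminus\{0\}$.
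\end{lemma}

\begin{proof}
Passing to a composition factor, we may assume that $U$ is irreducible. Write $U=W_1\oplus\cdots\oplus W_m$, where $N$ permutes the $W_i$ and $\bN_N(W_1)$ is primitive on $W_1$. Vectors with different numbers of non-zero components lie in different orbits, so we may assume that $m<p$. Then $P$ stabilizes $W_1$ and $P'$ acts non-trivially on it. Replacing $N$ by $\bN_N(W_1)/\bC_N(W_1)$, we may assume that $N$ is faithful and primitive.

All characteristic abelian subgroups of $P$ are now cyclic. By P.~Hall's theorem, $E:=\Omega_1(P)$ is extraspecial, of order $p^{2n+1}$ say. A simple $E$-submodule $U_0$ of $U$ is faithful and has order $q^{p^n}$, where $\FF_q=\mathrm{End}_E(U_0)$ and $q>p$. An element of $N$ that maps a non-zero vector of $U_0$ into $U_0$ stabilizes $U_0$. The stabilizer induces on $U_0$ a group of order at most $(q-1)|\Aut(E)|\leq(q-1)p^{2n(2n+1)}$. So there are at least $q^{p^n-1}p^{-2n(2n+1)}$ non-zero orbits. This is at least $p$, because $p^n\geq4n^2+2n+2$.
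\end{proof}

\begin{lemma}\label{pnilp}
Let $Y=K\rtimes P$, where $K$ is a $p'$-group and $P$ is an abelian $p$-group. If $\bO_p(Y)=1$ and $\bO^{p'}(Y)$ is solvable, then $s(Y)\geq d(Y)$.
\end{lemma}

\begin{proof}
We use induction on $|Y|$. Let $U$ be a minimal normal subgroup, so that $U\leq K$, and write $\bO_p(Y/U)=QU/U$ with $Q\leq P$. The group $Y/UQ$ satisfies the hypotheses, so we are done if $Q=1$. Otherwise $Q$ acts faithfully on $U$, and $U=[U,Q]\leq\bO^{p'}(Y)$ is abelian. Since $QU/U$ is central in $Y/U$, Schur's lemma shows that $Q$ is cyclic. As $UQ$ is not $p$-closed, $s(Y)\geq1+s(Y/UQ)\geq1+d(Y/UQ)\geq d(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
(i) Let $G$ be a counterexample of least order and put $a:=\acd_p(G)$. For a group $X$, set
\[
\Delta(X):=\frac1{[X:X']}\sum_{\chi\in\Irr(X),\ p\mid\chi(1)}(\chi(1)-a).
\]
All terms are positive, $\Delta(G)=a-1$, and $\acd_p(X)\leq a$ if and only if $\Delta(X)\leq a-1$.

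Let $M\unlhd G$. The linear characters $\lambda$ of $G$ have $[G'M:G']$ distinct restrictions to $M$, and the corresponding sets $\lambda\Irr(G/M)$ are disjoint. Hence $\Delta(G/M)\leq\Delta(G)$, and $\acd_p(G/M)\leq a$. By minimality, $\bO_p(G)=1$, and $\bO_p(G/V)\neq1$ for every minimal normal $p'$-subgroup $V$.

By \cite[Theorem 2]{HT2}, the hypothesis $a<(p+1)/2$ implies that $\bO^{p'}(G)$ is solvable. So every minimal normal subgroup $V$ is a $p'$-group. Write $\bO_p(G/V)=QV/V$ with $Q$ a $p$-group. Then $V=[V,Q]\leq\bO^{p'}(G)$ is abelian, and $H:=\bN_G(Q)$ is a complement to $V$. Thus the socle of $G$ is self-centralizing.

\smallskip
(ii) With $V$ and $H$ as above, let $P$ be a Sylow $p$-subgroup of $H$ and put $N:=\bN_H(P)$. We have $V\leq G'$ and $H=H'N$, so $[N:N']\geq[G:G']$. Let $f$ be the number of $N$-orbits on $\Irr(V)\smallsetminus\{1_V\}$. By Lemma \ref{clifford}(iii), the corresponding $f$ fibres in $\Irr(VN)$ each have total degree at least $[N:N']$. The characters of $G$ lying over them have degrees divisible by $p$, by Lemma \ref{abelian}(i). Lemma \ref{count}(i) and \eqref{surplus} now give $a-1\geq f(1-a/p)$, whence $f<p$. By Lemma \ref{porbits}, $P'$ centralizes $V$. This holds for every $V$, so $P$ is abelian.

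\smallskip
(iii) Put $K:=\bO_{p'}(G)$. By the Hall--Higman lemma, $Y:=KP$ is normal in $G$ and the $p'$-group $X:=G/Y$ acts faithfully on $Y/K\cong P$. It then acts faithfully on the Frattini quotient of $[P,X]$. Aschbacher and Guralnick \cite{AG} proved that a faithful completely reducible module for a group has at least as many elements as the abelianization of that group. Hence
\[
[X:X']\leq|[P,X]|\leq[Y\cap G':Y'],
\]
and so $[G:G']=[X:X']\,[Y:Y\cap G']\leq[Y:Y']$.

Over each $G$-orbit of $t$ characters $\psi\in\Irr(Y)$ with $p\mid\psi(1)$ lies some $\chi\in\Irr(G)$ of degree divisible by $t\psi(1)$, and $\chi(1)-a\geq t(\psi(1)-a)$. Therefore $\Delta(Y)\leq\Delta(G)$. By Theorem \ref{series} and Lemma \ref{pnilp},
\[
a\geq\acd_p(Y)\geq b^{s(Y)}\geq b^{d(Y)}=b^{d(G)},
\]
and $G$ is not a counterexample.
\end{proof}

\section{The rank of Sylow $p$-subgroups}

Let $\rk_p(G)$ be the rank of a Sylow $p$-subgroup of $G$. This function is subadditive in extensions, and $\rk_p(G)\leq\rk_p(K)+\log[G:K]$ for $K\leq G$. From now on $c$ and $\gamma$ denote positive absolute constants, large and small respectively, whose values may change from line to line. The next two theorems are proved in Section \ref{last}.

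\begin{theorem}\label{index}
There is an absolute constant $c_0$ such that $d(G)\leq d(K)+c_0\log[G:K]$ for all $p$ and all $K\leq G$.
\end{theorem}

\begin{theorem}\label{simple}
There are absolute constants $c,\gamma,h>0$ such that the following hold for every non-abelian simple group $S$, cocycle $\alpha$ and prime $p$.
\begin{enumerate}[\rm(i)]
\item $3|\Out(S)|\leq|S|^{1/2-\gamma}$, and $|\Out(S)|\leq c\log\theta(1)$ for all non-linear $\theta\in\Irr(S,\alpha)$.
\item $\sum_{\theta\in\Irr(S,\alpha)}\theta(1)^{-h}\leq3/2$.
\item Either all non-linear members of $\Irr(S,\alpha)$ have degree at least $2^{\gamma\,\rk_p(S)}$, or some member of degree divisible by $p$ does.
\end{enumerate}
\end{theorem}

\subsection{Short orbits of solvable linear groups}
Part (i) of the next lemma uses the measuring argument of Chermak and Delgado \cite{CD}. Part (ii) is in the spirit of \cite{IKMM}.

\begin{lemma}\label{fixed}
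Let $H\leq\GL(V)$ be irreducible on a finite vector space $V$, and let $1\neq A\unlhd H$ and $K\leq A$.
\begin{enumerate}[\rm(i)]
\item $\dim\bC_V(K)\leq\dfrac{\log[A:K]}{\log|A|}\dim V$.
\item If $A$ is a $p$-group, then the common fixed space of $j$ independent uniformly random elements of $K$ has expected dimension at most $\dim\bC_V(K)+2^{-j}\dim V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On subgroups of $A$, the function
\[
g(K):=\frac{\dim\bC_V(K)}{\dim V}+\frac{\log|K|}{\log|A|}
\]
satisfies $g(K_1)+g(K_2)\leq g(K_1\cap K_2)+g(\langle K_1,K_2\rangle)$. So there is a unique largest subgroup at which $g$ is maximal, and it is normal in $H$. It is either trivial or fixes no non-zero vector. Hence $g\leq1$.

(ii) The action is coprime, so we may lift it to a unitary representation of $K$ with the same fixed-space dimensions. Let $U$ be the orthogonal complement of the $K$-fixed space. For $x\in K$, the orthogonal projection of $U$ onto $\bC_U(x)$ is $\pi_x=|K|^{-1}\sum_{0\leq i<|K|}x^i$. If $p\nmid i$, then $\sum_{x\in K}x^i$ is zero on $U$. So the average of the $\pi_x$ has norm at most $1/p\leq1/2$. If $\pi$ is the orthogonal projection onto a subspace $U_1\leq U$, then $\dim(U_1\cap\bC_U(x))\leq\mathrm{tr}(\pi\pi_x)$, and the average of this trace is at most $\frac12\dim U_1$. Now iterate.
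\end{proof}

\begin{proposition}\label{orbits}
There are absolute constants $\delta,r_0>0$ with the following property. Let $H\leq\GL(V)$ be solvable and irreducible, where $V$ is a finite vector space over a prime field. Let $Q\unlhd H$ be a $p$-subgroup of rank $r\geq r_0$. Put $D:=2^{\delta r}$, and let $\cS$ be the set of vectors in $H$-orbits of size at most $D$. Then $H$ has at least $D^2|\cS|$ orbits on $V$.
\end{proposition}

\begin{proof}
Let $o$ be the number of orbits. Write $V=W_1\oplus\cdots\oplus W_m$, where $H$ permutes the $W_i$ and the stabilizer of $W:=W_1$ is primitive on $W$. By the structure theory of primitive solvable linear groups and the P\'alfy--Wolf bound (see \cite{Su} and \cite[\S\S1--3]{MW}), we can write $|W|=q^t$ and $H\leq M\wr X$, where
\[
\FF_q^\times\leq M\leq\GaL_t(q),\qquad [M\cap\GL_t(q):\FF_q^\times]\leq t^7,
\]
and $X\leq\Sy_m$ is solvable, so that $|X|\leq3^m$. The normal subgroup $Z:=H\cap(\FF_q^\times)^m$ has index at most $(3\log^7|W|)^m$ in $H$. By Babai and Pyber \cite{BP}, a solvable permutation group of degree $m$ has at least $2^{\gamma m}$ orbits on subsets. Considering supports of vectors, we get
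\begin{equation}\label{BPbound}
o\geq2^{\gamma m}.
\end{equation}

(i) Suppose that $|Z|\geq|V|^{1/4}$. Then $t\leq3$, and so $r\leq15m$. If $v\in\cS$ has support $J$, then $\bC_Z(v)$ has index at most $D$ in $Z$ and centralizes $\bigoplus_{i\in J}W_i$. Lemma \ref{fixed}(i) gives $|W|^{|J|}\leq D^4$, and in particular $|J|\leq60\delta m$. Thus
\[
D^2|\cS|\leq2^{90\delta m}\sum_{i\leq60\delta m}\binom mi,
\]
which is at most $o$ by \eqref{BPbound} if $\delta$ is small enough.

\smallskip
(ii) Suppose that $|Z|<|V|^{1/4}$. If $|W|$ exceeds a suitable absolute constant, then $|H|\leq|V|^{1/2}$ and $o\geq|V|^{1/2}$. Otherwise we use \eqref{BPbound}. In either case $o\geq|V|^{\kappa}$ for an absolute constant $\kappa>0$.

By Lemma \ref{abelian}(iii), $D\leq|Q|^\delta\leq|V|^{2\delta}$. Fix $j\geq1$ and put $\eta:=2(\delta+2^{-j})$. For $v\in\cS$, apply Lemma \ref{fixed} to $\bC_Q(v)\leq Q$. By Markov's inequality, at least half of the $j$-tuples from $\bC_Q(v)$ have at most $|V|^\eta$ common fixed vectors. Counting the pairs formed by $v$ and such a tuple gives
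\[
\tfrac12|\cS|\,(|Q|/D)^j\leq|Q|^j|V|^\eta.
\]
Hence $D^2|\cS|\leq2|V|^{\eta+2\delta(j+2)}$. Choose $j$, and then $\delta$, so that this exponent is at most $\kappa/2$. Finally choose $r_0$ so large that $|V|^{\kappa/2}\geq2$, which is possible since $|V|^2\geq2^r$.
\end{proof}

\subsection{Minimal counterexamples}
\begin{lemma}\label{reduce}
Let $\nu$ be $\mu$ or $\mu_p$, and let $0<\varepsilon\leq\min\{1/4,1/(2c_0)\}$. Suppose that $\nu(G)<2^{\varepsilon d(G)}$ and that no proper section of $G$ has this property. Let $\cX\subseteq\Irr(G,\alpha)$ attain the minimum that defines $\nu(G)$, and let $V$ be a minimal normal subgroup of $G$.
\begin{enumerate}[\rm(i)]
\item If $\theta\in\Irr(V,\alpha)$ has stabilizer $I$, then $\av(\cX\cap\cF_\theta)\geq[G:I]^{1/2}\theta(1)2^{\varepsilon d(G/V)}$.
\item $\bO_p(G)=1$. If $V$ is a $p'$-group, then $\bO_p(G/V)=QV/V$ for a non-trivial $p$-subgroup $Q$ that acts faithfully on $V$, and $d(G)\leq d(G/V)+\rk_p(Q)$.
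\item If $V$ is abelian, then $\alpha$ may be assumed to be inflated from $G/V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma \ref{clifford}(i) and Theorem \ref{index}. It shows that $d(G/V)<d(G)$. So no minimal normal subgroup is a $p$-group, and $\bO_p(G/V)\neq1$ if $V$ is a $p'$-group. Since $\bC_Q(V)=\bO_p(VQ)=1$, we obtain (ii).

If $V$ is abelian, the commutator form of $\alpha$ on $V$ is $G$-invariant, so it is non-degenerate or trivial. In the first case $\theta(1)=|V|^{1/2}\geq|Q|^{1/4}\geq2^{\varepsilon\,\rk_p(Q)}$, and (i) and (ii) give $\av(\cX)\geq2^{\varepsilon d(G)}$, which is false. In the second case $\Irr(V,\alpha)$ consists of $|V|$ linear characters, permuted regularly by $\Irr(V)$. The $p$-group $Q$ fixes one of them, and only one by Lemma \ref{abelian}(i). This character is $G$-invariant, so Lemma \ref{clifford}(ii) applies.
\end{proof}

\begin{proposition}\label{solvable}
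If $G$ is solvable, then $d(G)\leq c\log\mu(G)$.
\end{proposition}

\begin{proof}
Let $\varepsilon$ be small in terms of $c_0,\delta,r_0$, where we may assume that $\delta r_0\geq4$. Let $G$ be a solvable group of least order with $\mu(G)<2^{\varepsilon d(G)}$, and use the notation of Lemma \ref{reduce}. Put
\[
r:=\rk_p(Q),\qquad\beta:=2^{\varepsilon r},\qquad B:=\beta\,2^{\varepsilon d(G/V)}\geq2^{\varepsilon d(G)},\qquad\tau:=T(G/V,\alpha).
\]
It suffices to show that $\sum_{\chi\in\Irr(G,\alpha)}(\chi(1)-B)\geq0$. An orbit of size $n$ on $\Irr(V)$ has a fibre $\cF$ with $\tau\leq T(\cF)\leq n\tau$. By \eqref{surplus}, this fibre contributes at least $(1-\beta n^{-1/2})T(\cF)$ to the sum.

If $r<r_0$, we may assume that $\beta\leq1.1$. The non-principal orbits have $n\geq2$, so the sum is at least $(1-\beta)\tau+(1-\beta/\sqrt2)\tau>0$.

If $r\geq r_0$, we may assume that $\beta\leq\frac12D^{1/2}$, where $D=2^{\delta r}$. An orbit with $n>D$ contributes at least $\tau/2$. An orbit with $n\leq D$ contributes at least $-\beta n^{1/2}\tau\geq-D\tau/2$. Apply Proposition \ref{orbits} to $G/\bC_G(V)$ acting on $\Irr(V)$. The sum is at least $\frac\tau2(D^2-1-D)|\cS|>0$.
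\end{proof}

Moret\'o \cite[Theorem A]{Mo} bounded the order of a group with trivial solvable radical in terms of its average character degree. We need a polynomial bound that allows a radical. The class number estimate below follows an argument of Guralnick and Robinson \cite{GR}.

\begin{proposition}\label{general}
For every group $G$ we have $d(G)\leq c\log\mu(G)$.
\end{proposition}

\begin{proof}
Let $R$ be the solvable radical of $G$. Suppose that the socle of $\bar G:=G/R$ has $m$ simple factors, and let $J$ be the kernel of the action of $\bar G$ on them. Then $J$ has a normal series with $m$ almost simple factors. An almost simple group $A$ has $k(A)\leq|A|^{0.41}$ \cite{FG}, so $k(J)\leq|J|^{0.41}$. A subgroup of $\Sy_m$ has at most $2^m$ classes \cite{LP}, so
\[
k(\bar G/J)\leq[\bar G:J]^{0.499}\,2^{0.501m}\leq[\bar G:J]^{0.499}\,60^{0.089m}.
\]
As $|J|\geq60^m$, it follows that $k(\bar G)\leq|\bar G|^{0.499}$.

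Let $\mu:=\mu(G)=\av(\Irr(G,\alpha))$. Some $\theta\in\Irr(R,\alpha)$ has $\av(\cF_\theta)\leq\mu$. Its stabilizer $I$ has index $n\leq\mu$, and Lemmas \ref{count} and \ref{clifford} give
\[
\mu\geq n\,\frac{|I/R|^{1/2}}{k(I/R)}\geq\frac{|\bar G|^{1/2}}{n^{1/2}k(\bar G)}\geq\frac{|\bar G|^{0.001}}{\mu^{1/2}}.
\]
Thus $[G:R]\leq\mu^{1500}$, and $\mu(R)\leq[G:R]\mu$ by Lemma \ref{count}(ii). Since $d(G)\leq d(R)+\log[G:R]$, the result follows from Proposition \ref{solvable}.
\end{proof}

The following theorem contains Theorem \ref{main3}.

\begin{theorem}
There is an absolute constant $\varepsilon>0$ with $\mu_p(G)\geq2^{\varepsilon d(G)}$ for all $p$ and $G$.
\end{theorem}

\begin{proof}
Take $\varepsilon$ as in Lemma \ref{reduce}, let $G$ be a counterexample of least order, and let $a:=\mu_p(G)=\av(\cX)$. We will show that
\begin{equation}\label{enough}
d(G)\leq c(1+\log a)
\end{equation}
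with $c$ independent of $\varepsilon$. This suffices: $G$ is not $p$-closed, so $a\geq4/3$ by Theorem \ref{series}, and then $d(G)\leq4c\log a$. That is a contradiction when $\varepsilon<1/(4c)$.

\smallskip
(i) Suppose that $G$ has an abelian minimal normal subgroup $V$. By Lemmas \ref{reduce}, \ref{abelian}(i) and \ref{clifford}(iii), each non-principal fibre over $V$ lies in $\cX$ and has total degree at least that of the principal fibre. So $T(\cX)\geq T(G,\alpha)/2$ and $a\geq\mu(G)/2$. Now \eqref{enough} follows from Proposition \ref{general}.

\smallskip
(ii) Otherwise the socle $E=S_1\times\cdots\times S_m$ is a product of non-abelian simple groups, and $G\leq\Aut(E)$. Thus $d(G)\leq\sum_ie_i$, where
\[
e_i:=1+\rk_p(S_i)+\log|\Out(S_i)|\leq c\log|S_i|.
\]
As the $S_i$ are perfect, $\mathbb C_\alpha E$ is the tensor product of the algebras $\mathbb C_\alpha S_i$.

Put $D:=2a$. At least half of the members of $\cX$ have degree at most $D$, and these lie over members of $\Irr(E,\alpha)$ of degree at most $D$. There are at most $D^h(3/2)^m$ of the latter, by Theorem \ref{simple}(ii). Each fibre over $E$ has at most $2^m\prod_i|\Out(S_i)|$ members, by Lemmas \ref{count} and \ref{clifford} and \cite{LP}. Since $T(\cX)=a|\cX|$, we get
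\begin{equation}\label{upper}
T(\cX)\leq D^{h+1}\prod_{i=1}^m3|\Out(S_i)|.
\end{equation}

Call $\theta\in\Irr(S_i,\alpha)$ \emph{large} if it is non-linear and $\theta(1)\geq2^{\gamma\,\rk_p(S_i)}$, with $\gamma$ as in Theorem \ref{simple}. By part (i) of that theorem, a large $\theta$ satisfies
\begin{equation}\label{large}
e_i\leq c\log\theta(1),\qquad(3|\Out(S_i)|)^2\leq c\,\theta(1)^{1/2}.
\end{equation}
If all members of all the sets $\Irr(S_i,\alpha)$ are large, then every $\chi\in\Irr(G,\alpha)$ has $\sum_ie_i\leq c\log\chi(1)$, and \eqref{enough} holds. So we assume that this is not the case.

\smallskip
(iii) We claim that, after renumbering, there are a large $\theta_1\in\Irr(S_1,\alpha)$ and a set $J=\{1\}$ or $J=\{1,2\}$, with $S_2\cong S_1$ in the second case, such that
\begin{equation}\label{lower}
T(\cX)\geq\theta_1(1)\prod_{i\notin J}T(S_i,\alpha).
\end{equation}
By Lemma \ref{count}(i), it is enough to prescribe the components of $\theta\in\Irr(E,\alpha)$ on the factors indexed by $J$ so that every character over $\theta$ has degree divisible by $p$.

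If some $\Irr(S_i,\alpha)$ has a member of degree divisible by $p$, then it has a large one by Theorem \ref{simple}(iii), and we take this as $\theta_1$. Otherwise all non-linear members of all the $\Irr(S_i,\alpha)$ are large, so some $\Irr(S_i,\alpha)$ has a linear member. This $S_i$ is a $p'$-group by Theorem \ref{HT}. Its normal closure $V$ has a unique linear $\alpha$-character, so we may assume that $\alpha$ is inflated from $G/V$. Take $Q$ as in Lemma \ref{reduce}(ii).

If $Q$ moves a factor $S_1$ of $V$ to another factor $S_2$, prescribe a non-principal $\theta_1$ on $S_1$ and the principal character on $S_2$. If $Q$ normalizes all factors of $V$, it acts non-trivially on one of them, say $S_1$, and we take $\theta_1$ from Theorem \ref{HT}. In both cases $Q$ moves the component of $\theta$ on $V$. As $VQ\unlhd G$, the claim follows.

Finally, $T(S_i,\alpha)\geq|S_i|^{1/2}\geq3|\Out(S_i)||S_i|^\gamma$. Combining this with \eqref{upper}, \eqref{large} and \eqref{lower}, we obtain
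\[
\theta_1(1)^{1/2}\prod_{i\notin J}|S_i|^\gamma\leq cD^{h+1}.
\]
Hence $\sum_ie_i\leq c(1+\log a)$, which proves \eqref{enough}.
\end{proof}

\section{Proof of Theorems \ref{simple} and \ref{index}}\label{last}

We use the following result of Michler, Willems, and Granville and Ono; see \cite[Corollary 2]{GO}. A simple group of Lie type has a character of $p$-defect zero for every $p$, and a simple alternating group has one for every $p\geq5$.

\subsection{Proof of Theorem \ref{simple}}
Let $S$ be of Lie type, of rank $l$ over $\FF_q$. Then $|\Out(S)|\leq cl\log q$, and every non-linear projective character of $S$ has degree at least $q^{\gamma l}$, by \cite{LS}. For the other simple groups, $|\Out(S)|\leq4$. This gives the second assertion of (i). The first follows from the orders listed in \cite{Atlas}, which show that $3|\Out(S)|<|S|^{1/2}$ for all $S$ and that $|\Out(S)|\leq c\log|S|$.

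Liebeck and Shalev \cite{LSh} proved that $\sum_{\theta\in\Irr(L)}\theta(1)^{-2}$ tends to $1$ as the order of the quasisimple group $L$ tends to infinity. So these sums are bounded. Since $\Irr(S,\alpha)$ has at most one linear member, the sum in (ii) is at most $1+2^{2-h}c$, and (ii) follows.

For (iii) we may ignore finitely many groups, by decreasing $\gamma$. Let $S=\Al_n$, so that $\rk_p(S)\leq\log|S|_p\leq n$. If $\alpha$ is non-trivial, all degrees are at least $2^{(n-3)/2}$, by Schur's work on spin characters. If $\alpha$ is trivial and $5\leq p\leq n$, take a character of defect zero. Now let $\alpha$ be trivial and $p\leq3$. There are $2$-cores of all sizes $i(i+1)/2$, and $3$-cores of all sizes $i^2$ and $i(i+1)$. So $\Sy_n$ has a $p$-block of weight at most $c\sqrt n$. The irreducible characters of $\Al_n$ below this block have degrees with $p$-part at least $2^{\gamma n}$.

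Let $S$ be of Lie type again. If $p\nmid q$, then $\rk_p(S)\leq cl$. Indeed, $S$ has a faithful projective representation of degree at most $cl$ over $\overline{\FF}_q$, in which its $p$-subgroups are monomial. If $p\mid q$ and $l$ is bounded, then $\rk_p(S)\leq c\log q$. In both cases the first alternative of (iii) holds.

Finally, let $p\mid q$ with $l$ large. The covering group of $S$ is a finite classical group of simply connected type; let $G^*$ be its dual. The set $\Irr(S,\alpha)$ corresponds to the characters of the covering group with a given central character. It therefore contains the Lusztig series of all semisimple elements in a certain coset of $[G^*,G^*]$; see \cite[Lemma 4.4]{NT}. This coset meets a maximally split torus. Multiplying by an element of that torus coming from the second simple coroot, we find in the coset a semisimple element $x$ killed by the first simple root.

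Then $C:=\bC_{G^*}(x)$ has order divisible by $p$. Under the Jordan decomposition \cite{Lu}, the Steinberg character of the connected centralizer yields a character whose degree is a multiple of $[G^*:C]_{p'}|C|_p$. The order formula gives $|C|_{p'}\leq(l+1)(q+1)^l|C|_p$. So this degree is divisible by $p$ and is at least
\[
\frac{|S|_{p'}}{(l+1)(q+1)^l}\geq|S|_p^{1/2}\geq2^{\rk_p(S)/2}.
\]
This completes the proof. \qed

\subsection{Proof of Theorem \ref{index}}
Put $Q:=\bO_p(K)$ and $n:=[G:K]$. As $K\cap\bO_p(G)=Q\cap\bO_p(G)$, it suffices to prove that
\begin{equation}\label{Op}
[Q:Q\cap\bO_p(G)]\leq n^c.
\end{equation}

(i) Suppose first that $G$ is non-abelian simple and $K<G$. We may ignore finitely many groups. If $G$ has a character $\chi$ of $p$-defect zero, then $\chi_Q$ is a multiple of the regular character. The $Q$-fixed space is thus a non-zero $K$-submodule of dimension $\chi(1)/|Q|$. Frobenius reciprocity gives $\chi(1)\leq n\chi(1)/|Q|$, that is, $|Q|\leq n$.

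It remains to consider alternating groups. Let $\Omega$ be the set of points moved by $Q$ and put $w:=|\Omega|$. Then $|Q|\leq2^w$, so we may assume that $w$ is large. The group $K_0:=K\cap\Alt(\Omega)$ contains $Q$ and has index at most $n$ in $\Alt(\Omega)$. If this index is less than $\binom w{\lfloor w/3\rfloor}$, then by \cite[Theorem 5.2A]{DM} the group $K_0$ has a normal subgroup $\Alt(\Gamma)$ with $\Gamma\subseteq\Omega$ and $|\Gamma|>2w/3$. This subgroup commutes with $Q$, so $Q$ fixes $\Gamma$ pointwise, which is absurd. Hence $n\geq\binom w{\lfloor w/3\rfloor}\geq2^{w/2}$, and $|Q|\leq n^2$.

\smallskip
(ii) In general, \eqref{Op} is multiplicative along a chain of subgroups, so we may assume that $K$ is maximal. The intersection of $Q$ with the core of $K$ lies in $\bO_p(G)$. So it is enough to prove $|Q|\leq n^c$ when $K$ is core-free. Let $V$ be a minimal normal subgroup. Then $G=VK$, and $\bC_Q(V)$ is normal in $G$ and therefore trivial. If $V$ is abelian, then $|V|=n$ and $K$ is irreducible on $V$. So $Q=1$ or $V$ is a $p'$-group, and Lemma \ref{abelian}(iii) applies.

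Let $V=S^m$ with $S$ non-abelian simple. The projections of $K\cap V$ to the simple factors are conjugate under $K$; let $K_1$ be the first. If $K_1=1$ or $K_1=S$, then $K\cap V$ is trivial or a product of diagonal subgroups. In that case $n\geq|S|^{m/2}$ and $|Q|\leq(2|\Aut(S)|)^m\leq n^c$.

Otherwise $n\geq[S:K_1]^m$, and $\bC_G(V)=1$ because $V$ is not regular on the cosets of $K$. By (i), $|Q\cap V|\leq|\bO_p(K_1)|^m\leq n^c$. Also $S$ has a non-linear irreducible character of degree less than $[S:K_1]$. So Theorem \ref{simple}(i) gives $[Q:Q\cap V]\leq(2|\Out(S)|)^m\leq n^c$. This proves \eqref{Op}. \qed

\subsection{Final remarks}
We expect \eqref{goal} to hold for all $p$ and $G$, and Theorem \ref{main1} to remain true for subnormal series. Both questions are left open. Their common difficulty already appears for groups resembling $F\wr X$, where a single minimal normal subgroup accounts for many factors $b_p$. In the proof of Theorem \ref{main2}, such groups are handled by comparing numbers of linear characters. For larger values of $\acd_p(G)$ one would need a similarly exact comparison for all characters of small degree.

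\begin{thebibliography}{99}

\bibitem{AG} M. Aschbacher and R. M. Guralnick, On abelian quotients of primitive groups, \emph{Proc. Amer. Math. Soc.} \textbf{107} (1989), 89--95.

\bibitem{BP} L. Babai and L. Pyber, Permutation groups without exponentially many orbits on the power set, \emph{J. Combin. Theory Ser. A} \textbf{66} (1994), 160--168.

\bibitem{CD} A. Chermak and A. Delgado, A measuring argument for finite groups, \emph{Proc. Amer. Math. Soc.} \textbf{107} (1989), 907--914.

\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of Finite Groups}, Clarendon Press, 1985.

\bibitem{DM} J. D. Dixon and B. Mortimer, \emph{Permutation Groups}, Springer, 1996.

\bibitem{DTZ} S. Dolfi, P. H. Tiep and Y. Zeng, Degrees of $p$-rational characters and normality of Sylow $p$-subgroups, arXiv:2607.01706.

\bibitem{EA} E. Eskandari and N. Ahanjideh, On $p$-solvability and average character degree in a finite group, \emph{Bull. Aust. Math. Soc.}, published online 2023.

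\bibitem{FG} J. Fulman and R. M. Guralnick, Bounds on the number and sizes of conjugacy classes in finite Chevalley groups with applications to derangements, \emph{Trans. Amer. Math. Soc.} \textbf{364} (2012), 3023--3070.

\bibitem{Ga} P. X. Gallagher, The number of conjugacy classes in a finite group, \emph{Math. Z.} \textbf{118} (1970), 175--179.

\bibitem{GO} A. Granville and K. Ono, Defect zero $p$-blocks for finite simple groups, \emph{Trans. Amer. Math. Soc.} \textbf{348} (1996), 331--347.

\bibitem{GR} R. M. Guralnick and G. R. Robinson, On the commuting probability in finite groups, \emph{J. Algebra} \textbf{300} (2006), 509--528.

\bibitem{HT1} N. N. Hung and P. H. Tiep, Irreducible characters of even degree and normal Sylow $2$-subgroups, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{162} (2017), 353--365.

\bibitem{HT2} N. N. Hung and P. H. Tiep, The average character degree and an improvement of the It\^o--Michler theorem, \emph{J. Algebra} \textbf{550} (2020), 86--107. Numbering refers to arXiv:1904.03574.

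\bibitem{Is} I. M. Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, 1976.

\bibitem{IKMM} I. M. Isaacs, T. M. Keller, U. Meierfrankenfeld and A. Moret\'o, Fixed point spaces, primitive character degrees and conjugacy class sizes, \emph{Proc. Amer. Math. Soc.} \textbf{134} (2006), 3123--3130.

\bibitem{ILM} I. M. Isaacs, M. Loukaki and A. Moret\'o, The average degree of an irreducible character of a finite group, \emph{Israel J. Math.} \textbf{197} (2013), 55--67.

\bibitem{Ito} N. It\^o, Some studies on group characters, \emph{Nagoya Math. J.} \textbf{2} (1951), 17--28.

\bibitem{LS} V. Landazuri and G. M. Seitz, On the minimal degrees of projective representations of the finite Chevalley groups, \emph{J. Algebra} \textbf{32} (1974), 418--443.

\bibitem{LP} M. W. Liebeck and L. Pyber, Upper bounds for the number of conjugacy classes of a finite group, \emph{J. Algebra} \textbf{198} (1997), 538--562.

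\bibitem{LSh} M. W. Liebeck and A. Shalev, Fuchsian groups, finite simple groups and representation varieties, \emph{Invent. Math.} \textbf{159} (2005), 317--367.

\bibitem{Lu} G. Lusztig, On the representations of reductive groups with disconnected centre, \emph{Ast\'erisque} \textbf{168} (1988), 157--166.

\bibitem{MW} O. Manz and T. R. Wolf, \emph{Representations of Solvable Groups}, Cambridge University Press, 1993.

\bibitem{Michler} G. O. Michler, A finite simple group of Lie type has $p$-blocks with different defects, $p\neq2$, \emph{J. Algebra} \textbf{104} (1986), 220--230.

\bibitem{Mo} A. Moret\'o, The average character degree of finite groups and Gluck's conjecture, arXiv:2209.09279.

\bibitem{NT} G. Navarro and P. H. Tiep, Characters of relative $p'$-degree over normal subgroups, \emph{Ann. of Math.} \textbf{178} (2013), 1135--1171.

\bibitem{Su} D. A. Suprunenko, \emph{Matrix Groups}, American Mathematical Society, 1976.

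\end{thebibliography}

\end{document}
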